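\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\C\relax
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\gm}{\mathfrak m}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bw}{\mathbf w}
\newcommand{\mm}{\mathbf m}
\newcommand{\e}{\mathrm e}
\newcommand{\df}{\,\mathrm d}
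\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\den}{Den}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}

\title[Limit laws of quantum modular forms]{On the limit laws of quantum modular forms of arbitrary non-zero weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a quantum modular form of weight $k\neq0$ for $\SL(2,\Z)$ whose period function is of class $\CC^r$ away from $0$, with $r>-\Re(k)/2$. We prove that the values $f(a/q)$, $(a,q)=1$, suitably normalized, have a limit law as $q\to\infty$. This law is diffuse unless $f$ is the sum of a $\CC^r$ function and a multiple of $\den^k$. Nothing is assumed at $0$, and the range of $r$ is optimal.

For $\Re(k)\neq0$ this strengthens the theorems of Bettin and Drappeau, and we also find the optimal growth condition in their weakly periodic setting. For purely imaginary weights we obtain rotation-invariant Gaussian and Cauchy laws. These apply to additive twists of cusp form $L$-functions on the critical line and to generalized cotangent sums.
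\end{abstract}

\maketitle

\section{Introduction}

A quantum modular form of weight $k\in\C$ for $\SL(2,\Z)$, in the sense of Zagier~\cite{Zag}, is a function $f:\Q\to\C$ such that $f(x+1)-f(x)$ and the \emph{period function}
\begin{equation}\label{eq:h}
h(x):=f(x)-|x|^{-k}f(-1/x)\qquad(x\neq0)
\end{equation}
extend to reasonably regular functions of a real variable. We keep the same names for the extensions, and we write $k=\sigma+i\tau$. We are interested in the distribution of $f(a/q)$ when $a$ is chosen uniformly among the integers in $[1,q]$ prime to $q$. A \emph{limit law} is a probability measure which is the weak limit of such distributions as $q\to\infty$ through all integers.

In weight $0$, stable laws were obtained on average over $q$ by Bettin and Drappeau~\cite{BD0}. The average has recently been removed for continued fraction costs and modular symbols~\cite{KL}, and for Dedekind sums~\cite{Ded}. For $\sigma\neq0$, Bettin and Drappeau~\cite[Theorems~1.3 and~1.7]{BD} proved that a limit law exists under a growth condition on $h$ at $0$. They showed that it is diffuse (has no atoms) under further hypotheses: analyticity of $h$ if $\sigma<0$, and a prescribed behaviour of $h$ at $0$ if $\sigma>0$. We know of no earlier limit law for $\sigma=0$, $\tau\neq0$, even on average over $q$.

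Here we treat all non-zero weights, and we identify the only obstruction to diffuseness. Let $\den(x)$ be the denominator of $x$; the form $\den^k$ has period function $0$. We say that $f$ is \emph{$\CC^r$-trivial} if
$$f=g+c\den^k\quad\text{on }\Q\cap(0,1),\qquad\text{for some }g\in\CC^r[0,1]\text{ and }c\in\C.$$

\begin{theorem}\label{th:main}
Let $k\neq0$, and let $r\geq0$ be an integer with $r>-\sigma/2$. Suppose that $f(x+1)-f(x)$ is of class $\CC^r$ on $\R$, and that $h$ is of class $\CC^r$ on $\R\setminus\{0\}$. Then the values
$$f(\tfrac aq)\quad(\sigma<0),\qquad\frac{f(\frac aq)}{\sqrt{\log q}}\quad(\sigma=0),\qquad q^{-k}f(\tfrac aq)\quad(\sigma>0)$$
have a limit law $\mu$. If $f$ is not $\CC^r$-trivial, then $\mu$ is diffuse, and if in addition $k\notin\R$, then $\mu$ vanishes on every straight line.
\end{theorem}

Let $\nu$ be the Lebesgue measure on $[0,1]$. For a trivial form, $\mu$ is respectively $g_*\nu$, $\delta_0$ and $\delta_c$. In particular, when $\sigma\geq0$ the limit law is either diffuse or a point mass. The condition on $r$ is optimal in every weight.

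\begin{proposition}\label{pr:sharp}
Let $k\neq0$, and let $r$ be an integer with $0\leq r\leq-\sigma/2$. There is a $1$-periodic $f$ with $h\in\CC^r(\R\setminus\{0\})$ which is not $\CC^r$-trivial, and which for every $q$ vanishes at no fewer than half of the fractions $a/q$.
\end{proposition}

We deduce Theorem~\ref{th:main} from more precise statements about functions satisfying one of
\begin{align}
f(x+1)&=f(x)\qquad(x\in\Q\setminus[-1,0]),\label{eq:wp}\\
f(x+1)&=f(x)\qquad(x\in\Q\setminus\{-1,0\}).\label{eq:p}
\end{align}
The first is the weak periodicity of~\cite{BD}. The second is stronger, and is what occurs for cotangent sums. These statements involve $h$ only on $[-1,1]\setminus\{0\}$.

\subsection{Weights with non-zero real parts}

Let $T$ be the Gauss map. For irrational $x\in(0,1)$, let $v_j$ be the denominators of its convergents and $\beta_j=\prod_{0\leq i<j}T^ix$. The limiting functions of~\cite{BD} are
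\begin{equation}\label{eq:fstar}
f^*(x):=\begin{cases}
\sum_{j\geq0}\beta_j^{-k}h((-1)^jT^jx)&(\sigma<0),\\[2pt]
f(-1)+\sum_{j\geq1}v_j^{-k}h((-1)^{j-1}v_{j-1}/v_j)&(\sigma>0).
\end{cases}
\end{equation}
At rationals we set $f^*(a/q)=f(a/q)$ if $\sigma<0$, and $f^*(a/q)=q^{-k}f(\bar a/q)$ if $\sigma>0$, where $\bar a\in[1,q]$ is the inverse of $a$ modulo $q$. In~\cite{BD} it is assumed that $h(x)\ll\exp(|x|^{\delta-1})$ for some $\delta>0$, with a quantitative modulus of continuity when $\sigma<0$. We replace this by
\begin{equation}\label{eq:G}
\sum_{b\geq1}\frac{\log^+H(b)}{b^2}<\infty,\qquad H(b):=\sup\big\{|h(x)|:x\in\Q,\ \tfrac1{b+1}\leq|x|\leq\tfrac1b\big\}.
\end{equation}

\begin{theorem}\label{th:exist}
Let $\sigma\neq0$, and let $f$ satisfy~\eqref{eq:wp}. If $\sigma<0$, assume that $h$ is continuous almost everywhere.
\begin{enumerate}
\item If~\eqref{eq:G} holds, then the series~\eqref{eq:fstar} converges almost everywhere, and the pairs $(a/q,f^*(a/q))$ have as limit law the image of $\nu$ under $x\mapsto(x,f^*(x))$.
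\item Condition~\eqref{eq:G} holds automatically if $f$ satisfies~\eqref{eq:p} and $h$ is bounded on $\frac12\leq|x|\leq1$.
\item Suppose that $k$ and $f$ are real, that $h\geq0$ on $(-1,1)\setminus\{0\}$, and that the series~\eqref{eq:G} diverges when the supremum is replaced by the infimum. Then $f^*(a/q)\to+\infty$ in probability.
\end{enumerate}
\end{theorem}

Every function on $(-1,1)\setminus\{0\}$ arises from some $f$ satisfying~\eqref{eq:wp}, by Euclid's algorithm. So part (3) shows that~\eqref{eq:G} is the optimal growth condition. For example, if $k\in\R\setminus\{0\}$ and $h(x)=\exp(|x|^{-1}\log^{-\lambda}(2/|x|))$, there is a limit law exactly when $\lambda>1$.

\begin{theorem}\label{th:rigid}
Let $\sigma\neq0$, let $f$ satisfy~\eqref{eq:wp}, and let $r\geq0$ be an integer with $r>-\sigma/2$. Assume that $h\in\CC^r([-1,1]\setminus\{0\})$ and that $h,h',\dots,h^{(r)}$ satisfy~\eqref{eq:G}; the latter is automatic under~\eqref{eq:p}. Let $\phi:\C\to\R$ be a non-zero $\R$-linear form, and let $u\in\CC^r[0,1]$, with $u$ constant if $\sigma>0$.

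If $\phi\circ f^*=u$ on a set of positive measure, then $f$ is $\CC^r$-trivial when $k\notin\R$, and $\phi\circ f$ is $\CC^r$-trivial when $k\in\R$.
\end{theorem}

The proof magnifies $f^*$ at a density point, as in~\cite[Proposition~3.4]{BD}, but uses compactness where that argument uses analytic continuation. Regularity dichotomies of a related kind are known for twisted cohomological equations over expanding circle maps~\cite{RS,MS}.

\subsection{Purely imaginary weights}

\begin{theorem}\label{th:imag}
Let $k=i\tau\neq0$, and let $f$ satisfy~\eqref{eq:p}. Assume that $h$ is locally $\alpha$-H\"older continuous on $[-1,1]\setminus\{0\}$ for some $\alpha>\frac12$. Put $\kappa=f(1)-f(-1)$.
\begin{enumerate}
\item If $\kappa=0$, the values $f(a/q)/\sqrt{\log q}$ have a limit law. Unless $f$ is $\CC^0$-trivial, this law has density $(\pi s^2)^{-1}\e^{-|w|^2/s^2}$ on $\C$, for some $s>0$.
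\item If $\kappa\neq0$, the values $f(a/q)/\log q$ have a limit law, with density
\begin{equation}\label{eq:cauchy}
\frac{c}{2\pi(c^2+|w|^2)^{3/2}},\qquad c=\frac{12|\kappa|}{\pi^2|1-k|}.
\end{equation}
\end{enumerate}
\end{theorem}

A non-trivial $f$ is thus unbounded on $(0,1)$, and hence, by~\eqref{eq:h}, on every interval. This confirms the irregularity predicted in~\cite[Section~1]{BD}.

To work with a single denominator, we cut the continued fraction of $a/q$ into two halves related by modular inversion. This strategy is used in weight $0$ in~\cite{KL,Ded}. We take the decorrelation of the two halves from Zhang's preprint~\cite{Zh}; for prime moduli, estimates of this type go back to Shkredov~\cite{Sh}. This input is not needed when $\sigma\neq0$. What is specific to $\tau\neq0$ is that the terms in the expansion of $f$ are rotated by angles which are dense in the circle. We include the angle in the state of a Markov chain, and its equidistribution produces the rotation invariance.

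\subsection{Applications}

\subsubsection{Additive twists on the critical line}

Write $\e(z)=\e^{2\pi iz}$. Let $g\neq0$ be a cusp form for $\SL(2,\Z)$ which is either holomorphic of weight $m$, or an even or odd Maass form:
$$g(z)=\sum_{n\geq1}\lambda(n)n^{\frac{m-1}2}\e(nz)\qquad\text{or}\qquad g(x+iy)=\sum_{n\neq0}\lambda(n)\sqrt y\,K_{it_g}(2\pi|n|y)\e(nx).$$
By Rankin--Selberg theory, $\sum_{1\leq n\leq X}|\lambda(n)|^2\sim RX$ with $R>0$. For $x\in\Q$, let $L(x,s)$ be the analytic continuation of $\sum_{n\geq1}\lambda(n)\e(nx)n^{-s}$. Bettin, Drappeau and Lee~\cite{BDL} prove a central limit theorem for $L(x,\frac12)$ on average over denominators, for general cofinite groups. They expect Gaussian laws at $\frac12+it$ as well, and leave this open~\cite[Section~2]{BDL}. We prove it for cusp forms of level one, with no average.

\begin{corollary}\label{co:L}
For real $t\neq0$, the values $L(a/q,\frac12+it)/\sqrt{2R\log q}$ have the limit law with density $\pi^{-1}\e^{-|w|^2}$.
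\end{corollary}

\subsubsection{Generalized cotangent sums}

The sums
$$c_{k-1}\Big(\frac aq\Big)=q^{k-1}\sum_{m=1}^{q-1}\cot\Big(\frac{\pi ma}q\Big)\zeta\Big(1-k,\frac mq\Big)$$
of~\cite{BC} have limit laws for $\sigma\neq0$ by~\cite{BD}, and for $k=0$ by~\cite{Ded}. We settle the remaining weights.

\begin{corollary}\label{co:cot}
For $k=i\tau\neq0$, the values $c_{k-1}(a/q)/\log q$ have the limit law~\eqref{eq:cauchy} with $c=12|\zeta(2-k)|/\pi^3$.
\end{corollary}

\section{The period relation along continued fractions}

\subsection{Notations}

We refer to~\cite{IK} for the standard facts in this paragraph. The partial quotients of $x$ are $b_j=b_j(x)$. A \emph{word} is a finite sequence $\bc=(c_1,\dots,c_n)$ of positive integers. We write $|\bc|=n$, $\tilde\bc=(c_n,\dots,c_1)$, $[\bc]=[0;c_1,\dots,c_n]$ and $K(\bc)=\den([\bc])$. The convergents of the word or number under discussion are $p_j/v_j$, with $p_0/v_0=0/1$. We have
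\begin{equation}\label{eq:K}
K(\tilde\bc)=K(\bc),\qquad K(\bc\bd)=K(\bc)K(\bd)(1+[\tilde\bc][\bd]),\qquad v_{j+i}\geq2^{(i-1)/2}v_j.
\end{equation}
If $a/q=[\bb]$ with $|\bb|$ odd, then $\bar a/q=[\tilde\bb]$.

Put $\xi=[\tilde\bc]$. The \emph{cylinder} $J(\bc)=\{[0;c_1,\dots,c_n+y]:0<y<1\}$ has length $K(\bc)^{-2}(1+\xi)^{-1}$, and
\begin{equation}\label{eq:z}
z=\frac{(1+\xi)y}{1+\xi y}\in(0,1)
\end{equation}
is an affine coordinate on it, with $\frac12\leq\mathrm dz/\mathrm dy\leq2$. For $x$ uniform in $J(\bc)$, the probability that $b_{n+1}(x)=b$ is therefore
\begin{equation}\label{eq:rho}
\rho_b(\xi)=\frac{1+\xi}{(b+\xi)(b+1+\xi)}\in\Big[\frac1{3b^2},\frac2{b^2}\Big].
\end{equation}
Almost every point $x$ of a measurable set $E$ is a \emph{density point}, meaning that the relative measure of $E$ in $J(b_1(x),\dots,b_n(x))$ tends to $1$. By L\'evy's theorem, for almost all $x$,
\begin{equation}\label{eq:levy}
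n\sim2\ell\log v_n,\qquad\ell:=6\pi^{-2}\log2.
\end{equation}
The letter $\eps$ always denotes a sign $\pm1$. Implied constants may depend on $f$, $k$, $r$ and $\alpha$.

\subsection{Iteration and coboundaries}

Assume~\eqref{eq:wp}. Given a word $\bc$ of length $n$, a sign $\eps$ and $\xi\in[0,1]$, put $\eps_j=(-1)^j\eps$, $\xi_0=\xi$ and $\xi_j=1/(c_j+\xi_{j-1})$. Then
\begin{equation}\label{eq:xi}
\xi_1\cdots\xi_j=(v_j+\xi p_j)^{-1},\qquad|\mathrm d\xi_j/\mathrm d\xi|\leq v_j^{-2}.
\end{equation}
We define
$$S_{\eps,\xi}(\bc):=\sum_{j=1}^n(v_j+\xi p_j)^{-k}h(\eps_j\xi_j).$$
For $\xi=0$ we have $\xi_j=v_{j-1}/v_j$. By~\eqref{eq:h} and~\eqref{eq:wp}, the $j$-th term then equals $v_j^{-k}f(\eps_j\xi_j)-v_{j-1}^{-k}f(\eps_{j-1}\xi_{j-1})$, where for $j=1$ the subtracted term is to be read as $f(\eps)$. As in~\cite[Section~2.2]{BD}, we obtain for $n\geq1$
\begin{equation}\label{eq:back}
K(\bc)^{-k}f(\eps_n[\tilde\bc])=f(\eps)+S_{\eps,0}(\bc).
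\end{equation}
Reversing the word, this reads
\begin{equation}\label{eq:forw}
f([\bc])=\sum_{j=0}^{n-1}\beta_j^{-k}h((-1)^jx_j)+v_n^kf((-1)^n),
\end{equation}
where $x_j=[0;c_{j+1},\dots,c_n]$ and $\beta_j=x_0\cdots x_{j-1}=(v_j+v_{j-1}x_j)^{-1}$.

We call $h$ a \emph{coboundary} if there are $g_1,g_{-1}\in\CC^0[0,1]$ such that
\begin{equation}\label{eq:cob}
h\Big(\frac\eps{b+y}\Big)=g_\eps\Big(\frac1{b+y}\Big)-(b+y)^kg_{-\eps}(y)\qquad(\eps=\pm1,\ b\geq1,\ 0\leq y\leq1).
\end{equation}

\begin{lemma}\label{le:cob}
If~\eqref{eq:cob} holds, then $f=g_1+c\den^k$ on $\Q\cap(0,1)$ for some $c$. If moreover $\sigma\geq0$ and $h\in\CC^r([-1,1]\setminus\{0\})$, then $g_1\in\CC^r[0,1]$.
\end{lemma}

\begin{proof}
For $|\bc|$ odd, $S_{-1,0}(\bc)$ telescopes to $K(\bc)^{-k}g_1([\tilde\bc])-g_{-1}(0)$, and~\eqref{eq:back} gives the first claim.

For the second, let $r\geq1$, let $y_0\in[0,1]$ be the fixed point of $U(y)=(1+y)/(2+y)$, and put $g=g_1-g_1(y_0)$. Using~\eqref{eq:cob} twice with $b=1$ gives $g(y)=\Psi(y)+(2+y)^{-k}g(Uy)$ with $\Psi\in\CC^r$, and necessarily $\Psi(y_0)=0$. Iterating, and using the continuity of $g$ at $y_0$, we get
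$$g(y)=\sum_{j\geq0}(v_{2j}+yp_{2j})^{-k}\Psi(U^jy),$$
where $p_j/v_j$ are the convergents of $[0;1,1,\dots]$. In $\CC^r[0,1]$ the first factor is bounded and the second is $O(4^{-j})$.
\end{proof}

\subsection{The three-term relation}

For $y\geq1$ put $\psi_\eps(y):=y^{-k}h(\eps/y)$. The following identity is a form of the three-term equation of Lewis and Zagier~\cite{LZ}.

\begin{lemma}\label{le:three}
Assume~\eqref{eq:p}. For rational $y\geq1$,
\begin{equation}\label{eq:three}
\psi_\eps(y+1)=\psi_\eps(y)+(y+1)^{-k}h\Big({-\frac{\eps y}{y+1}}\Big).
\end{equation}
If $h$ is bounded on $\frac12\leq|x|\leq1$, then $H(b)\ll b^{O(1)}$. If $h\in\CC^r([-1,1]\setminus\{0\})$, then its $\CC^r$ norm on $\frac1{b+1}\leq|x|\leq\frac1b$ is at most $(2b)^{O_{k,r}(1)}$ times its $\CC^r$ norm on $\frac12\leq|x|\leq1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:h} and~\eqref{eq:p}, both $\psi_\eps(y+1)-\psi_\eps(y)$ and the last term of~\eqref{eq:three} are equal to $(y+1)^{-k}f(\eps/(y+1))-y^{-k}f(\eps/y)$. Since $\frac12\leq y/(y+1)<1$, the bound for $H$ follows by summing~\eqref{eq:three}, starting from $y\in[1,2]$. If $h$ is $\CC^r$, then~\eqref{eq:three} holds for real $y$, and we differentiate it before summing.
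\end{proof}

This proves Theorem~\ref{th:exist}(2), and the corresponding assertion in Theorem~\ref{th:rigid}.

\subsection{Splitting the expansion of $a/q$}

Let $Z=\lceil(\log\log q)^2\rceil$ and $V=\sqrt q/Z^2$. For irrational $x$, let $n(x)$ be the least $n$ with $v_n\geq V$, and let $\bw(x)=(b_1,\dots,b_{n(x)})$.

\begin{lemma}\label{le:split}
On an extension of the probability space carrying $a$, there are random variables $x,x'$, each uniform on $[0,1]$, such that with probability $1-o(1)$ the expansion $a/q=[\bb]$ of odd length has the form
$$\bb=\bw(x)\,\mm\,\widetilde{\bw(x')},\qquad K(\mm)\leq Z^4.$$
\end{lemma}

No independence between $x$ and $x'$ is asserted here.

\begin{proof}
Hausman and Shapiro~\cite{HS} proved that
$$\sum_{n=1}^q\Big(\#\{n<m\leq n+Z:(m,q)=1\}-\frac{Z\varphi(q)}q\Big)^2\leq Z\varphi(q).$$
Let $\theta$ be uniform on $[0,Z]$ and independent of $a$. The inequality says that the density of $(a+\theta)/q\bmod1$ is within $(q/(Z\varphi(q)))^{1/2}=o(1)$ of $1$ in $L^2$. So this variable coincides with a uniform variable $x$ with probability $1-o(1)$. In particular $|x-a/q|\leq Z/q$ with probability $1-o(1)$.

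If $K(\bw(x))>V\sqrt Z$, then $vx$ is within $1/(V\sqrt Z)$ of an integer for some $1\leq v<V$. This has probability at most $2/\sqrt Z$. Otherwise $J(\bw(x))$ has length at least $Z^3/(2q)$. Given $\bw(x)$, the point $x$ is uniform in this cylinder, so it lies within $Z/q$ of an endpoint with probability at most $4/Z^2$. Hence, with probability $1-o(1)$, the word $\bb$ begins with $\bw(x)$ and $K(\bw(x))\leq V\sqrt Z$.

The same argument applied to $\bar a/q=[\tilde\bb]$ gives $x'$. Since $2K(\bw(x))K(\bw(x'))\leq2q/Z^3<q$, formula~\eqref{eq:K} shows that the prefix and the suffix do not overlap. It also gives $K(\mm)\leq q/V^2=Z^4$.
\end{proof}

\section{Limiting distributions when $\Re(k)\neq0$}

\subsection{Proof of Theorem~\ref{th:exist}}

Assume~\eqref{eq:G}. By~\eqref{eq:rho}, $\sum_j\nu(\log^+H(b_j)>\eta j)<\infty$ for every $\eta>0$. So for almost all $x$,
\begin{equation}\label{eq:dom}
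\log^+H(b_j)=o(j),\qquad\sum_{j\geq1}v_{j-1}^{-|\sigma|}H(b_j)<\infty.
\end{equation}
If $\sigma<0$, we also discard the null set of $x$ for which some $\pm T^jx$ is a discontinuity of $h$. The series in~\eqref{eq:dom} then dominates~\eqref{eq:fstar} term by term, so the latter converges.

Take $x,x'$ from Lemma~\ref{le:split}. It suffices to show that $f^*(a/q)-f^*(x)\to0$ in probability. We expand $f^*(a/q)$ by~\eqref{eq:forw} if $\sigma<0$, and by~\eqref{eq:back} with $\eps=-1$ if $\sigma>0$. With probability $1-o(1)$, every letter $c$ of $\bb$ satisfies $H(c)\leq q^{|\sigma|/4}$. For the letters of $\bw(x)$ and $\bw(x')$ this follows from~\eqref{eq:dom}, because these words have length $O(\log q)$. For the letters of $\mm$ it follows from $\log^+H(c)\ll c^2\leq Z^8$. The terms after the first $n(x)$ therefore contribute
$$O(V^{-|\sigma|}q^{|\sigma|/4}\log q)=o(1).$$

If $\sigma>0$, the first $n(x)$ terms are exactly those of $f^*(x)$. If $\sigma<0$, they are dominated by the series~\eqref{eq:dom} attached to $x$, and each of them tends to the corresponding term of $f^*(x)$ as the cylinder $J(\bw(x))\ni a/q$ shrinks to $x$. Dominated convergence proves (1).

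For (3), let $H_0(b)$ denote the infimum. For every $C$, the conditional probabilities of the events $\log H_0(b_j)>Cj$, given $b_1,\dots,b_{j-1}$, have a divergent sum by~\eqref{eq:rho}. The conditional Borel--Cantelli lemma and~\eqref{eq:levy} give $\sup_jv_j^{-|k|}H_0(b_j)=\infty$ almost everywhere. The expansion of $f^*(a/q)$ consists of non-negative terms, apart from a bounded constant term and at most one term involving $h(\pm1)$. On the event of Lemma~\ref{le:split} we thus have
$$f^*(a/q)\geq2^{-|k|}\max_{j\leq n(x)}v_j^{-|k|}H_0(b_j(x))-O(1),$$
which tends to infinity in probability.\qed

\subsection{Proof of Theorem~\ref{th:rigid}. The case $\Re(k)>0$}

In this subsection and the next, $E$ is the set where $\phi\circ f^*=u$. If $k$ is real, we replace $f$ by $\phi\circ f$, whose period function is $\phi\circ h$; so we may then assume that $f$ is real and $\phi=\Re$. Let $\Omega=\{1\}$ if $k$ is real, and let $\Omega$ be the unit circle otherwise.

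Let $\sigma>0$, and put $W_{\eps,\xi}(y)=\lim_nS_{\eps,\xi}(b_1(y),\dots,b_n(y))$. By~\eqref{eq:dom}, for almost every $y$ the limit is uniform in $\xi\in[0,1]$, and so it is continuous in $\xi$. We have $f^*=f(-1)+W_{-1,0}$ and
\begin{equation}\label{eq:W}
W_{\eps,\xi}\Big(\frac1{b+y}\Big)=(b+\xi)^{-k}\Big(h\Big(\frac{-\eps}{b+\xi}\Big)+W_{-\eps,1/(b+\xi)}(y)\Big).
\end{equation}
Consider, on the compact space $\{\pm1\}\times[0,1]\times\Omega$, the continuous function
$$d(\eps,\xi,\omega)=\int_0^1\!\!\int_0^1\min\big(1,|\phi(\omega W_{\eps,\xi}(y))-\phi(\omega W_{\eps,\xi}(y'))|\big)\df y\df y'.$$
Let $x$ be a density point of $E$. By~\eqref{eq:W}, on the $n$-th cylinder of $x$ the function $f^*$ is a constant plus $v_n^{-k}W_{(-1)^{n-1},v_{n-1}/v_n}(y)$. Hence $d((-1)^{n-1},v_{n-1}/v_n,v_n^{-i\tau})\to0$, and $d$ has a zero $(\eps,\xi,\omega)$.

By~\eqref{eq:W}, $d$ also vanishes at $(-\eps,1/(b+\xi),\omega(b+\xi)^{-i\tau})$ for all $b$. Every point of $\Omega$ is a limit point of $(b+\xi)^{-i\tau}$ as $b\to\infty$, so $d(-\eps,0,\cdot)$ vanishes on $\Omega$. This means that $W_{-\eps,0}$ is almost everywhere constant.

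The set of pairs $(\eps,\xi)$ for which $W_{\eps,\xi}$ is almost everywhere constant is thus non-empty. It is closed, and it is stable under the maps $(\eps,\xi)\mapsto(-\eps,1/(b+\xi))$. The orbit of any pair under these maps is dense, so the set is all of $\{\pm1\}\times[0,1]$. Write $W_{\eps,\xi}=-g_\eps(\xi)$ almost everywhere. Then $g_\eps$ is continuous, and~\eqref{eq:W} becomes~\eqref{eq:cob}. We conclude by Lemma~\ref{le:cob}.\qed

\begin{remark}
A coboundary satisfies $h(\eps/(b+y))=-(b+y)^kg_{-\eps}(y)+O(1)$. For $\sigma>0$ it therefore cannot be bounded and non-zero, nor asymptotic to $cx^{-\lambda}$ with $c\neq0$, $\lambda>0$ and $\lambda\neq k$. For continuous $h$, this recovers both criteria of~\cite[Theorem~1.7]{BD}.
\end{remark}

\subsection{Proof of Theorem~\ref{th:rigid}. The case $\Re(k)<0$}

Let $F_\eps(y)=\sum_{j\geq0}\beta_j(y)^{-k}h((-1)^j\eps T^jy)$. Then $F_1=f^*$, and almost everywhere
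\begin{equation}\label{eq:F}
F_\eps\Big(\frac1{b+y}\Big)=h\Big(\frac\eps{b+y}\Big)+(b+y)^kF_{-\eps}(y).
\end{equation}
By Lemma~\ref{le:cob}, it is enough to show that $F_{\pm1}$ agree almost everywhere with functions in $\CC^r[0,1]$.

\smallskip
\emph{Choice of a point.} Put $\delta=\sigma+2r>0$. Let $H_r(b)$ be $b$ plus the $\CC^r$ norm of $h$ on $\frac1{b+1}\leq|x|\leq\frac1b$. Consider the condition
\begin{equation}\label{eq:good}
H_r(b_{j+1}(x))\leq C2^{\delta(n-j)/4}\qquad(0\leq j<n).
\end{equation}
By~\eqref{eq:rho}, it fails on a set of measure $\ll\sum_bb^{-2}\log^+(H_r(b)/C)$. We fix $C$ so that this measure is at most $\nu(E)/2$ for all $n$. Then some density point $x$ of $E$ satisfies~\eqref{eq:good} for infinitely many $n$. We restrict to these $n$, and we may assume that $\eps=(-1)^n$ is constant.

Let $J_n$ be the $n$-th cylinder of $x$, with coordinates $y$ and $z$ related by~\eqref{eq:z} for $\xi=\xi_n=v_{n-1}/v_n$. Let $\Sigma_n$ be the sum of the first $n$ terms of~\eqref{eq:fstar}. On $J_n$ we have $f^*=\Sigma_n+v_n^k(1+\xi_ny)^kF_\eps(y)$. We regard $R_n=v_n^{-\sigma}(u-\phi\circ\Sigma_n)$ as a $\CC^r$ function of $z\in[0,1]$. Then
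\begin{equation}\label{eq:R}
R_n(z)=\phi\big(v_n^{i\tau}(1+\xi_ny)^kF_\eps(y)\big)
\end{equation}
outside a set of measure $o(1)$.

\smallskip
\emph{Compactness.} The term of index $j$ in $\Sigma_n$ is $v_j^k(1+\xi_jy_j)^kh((-1)^jy_j)$, where $y_j,z_j$ are the coordinates of $J_j$. The maps $z_j\mapsto y_j$ are bounded in $\CC^{r+1}$, and $z_j$ is an affine function of $z$ with slope $O(v_j^2/v_n^2)$. The contribution of this term to $R_n^{(r)}$ is therefore
$$\ll(v_j/v_n)^{\sigma+2r}H_r(b_{j+1})\ll C2^{-\delta(n-j)/4}.$$
For a fixed value of $n-j$, these contributions are equicontinuous, because~\eqref{eq:good} keeps $y_j$ away from $0$. The contribution of $u$ is $O(v_n^{-\delta})$. So the sequence $R_n^{(r)}$ is bounded and equicontinuous.

Let $P_n$ be the Taylor polynomial of $R_n$ at $0$ of degree $r-1$. By the Arzel\`a--Ascoli theorem, the sequence $R_n-P_n$ is relatively compact in $\CC^r[0,1]$. Since $F_\eps$ is finite almost everywhere, \eqref{eq:R} shows that for large $n$ the polynomials $P_n$ are uniformly bounded on sets of measure at least $\frac12$. By Remez's inequality their coefficients are bounded.

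Along a subsequence, $R_n$ thus converges in $\CC^r$, while $\xi_n\to\xi$ and $v_n^{i\tau}\to\omega\in\Omega$. Passing to the limit in~\eqref{eq:R}, we find that $\phi(\omega(1+\xi y)^kF_\eps(y))$ agrees almost everywhere with a $\CC^r$ function.

\smallskip
\emph{Removal of $\phi$.} Substitute $1/(b+y)$ for $y$ and use~\eqref{eq:F}. For every $b\geq1$, we see that
$$\phi\big(\omega(b+\xi+y)^kF_{-\eps}(y)\big)$$
agrees almost everywhere with a function in $\CC^r[0,1]$. If $k$ is real, so does $F_{-\eps}$. Otherwise, choose large $b,b'$ with $|\tau|\log(b'/b)$ close to $\pi/2$. The two corresponding linear forms in $F_{-\eps}(y)$ are independent for every $y\in[0,1]$, and solving the system gives the same conclusion. Finally~\eqref{eq:F}, with $-\eps$ in place of $\eps$, transfers it to $F_\eps$.\qed

\section{Limiting distributions when $\Re(k)=0$}

We keep the hypotheses of Theorem~\ref{th:imag}, and we may assume $\frac12<\alpha<1$. Put $\kappa_1=\kappa/(1-k)$. If $\kappa=0$, let $\gamma=2$ and fix $p\in(2,3)$ with $p(1-\alpha)<1$. If $\kappa\neq0$, let $\gamma=p=1$. The characteristic function of a complex random variable $X$ is $z\mapsto\E\,\e^{i\Re(\bar zX)}$.

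\subsection{Concatenation of words}

\begin{lemma}\label{le:psi}
We have $\psi_\eps(y)=-\eps\kappa_1y^{1-k}+O(y^{1-\alpha})$. The $\alpha$-H\"older constant of $\psi_\eps$ on $[b,b+1]$ is bounded independently of $b$.
\end{lemma}

\begin{proof}
Since $h(-\eps)=-\eps\kappa$, formula~\eqref{eq:three} gives, for $0\leq y\leq1$,
$$\psi_\eps(b+y)=\psi_\eps(1+y)-\eps\kappa\sum_{n=2}^b(n+y)^{-k}+\sum_{n=2}^b(n+y)^{-k}\Big(h\Big({-\eps}+\frac\eps{n+y}\Big)-h(-\eps)\Big).$$
The first sum is $(b+y)^{1-k}/(1-k)+O(\log2b)$. Its derivative is bounded, because the partial sums of $\sum n^{-1-i\tau}$ are bounded. The $n$-th term of the second sum is $O(n^{-\alpha})$, and its H\"older constant is $O(n^{-2\alpha})$, which is summable.
\end{proof}

\begin{lemma}\label{le:concat}
For all words $\bc,\bd$, with $\eps=(-1)^{|\bc\bd|}$,
$$f([\tilde\bd\tilde\bc])=K(\bc\bd)^kS_{\eps,0}(\bc)+f([\tilde\bd])+O(1).$$
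\end{lemma}

\begin{proof}
Let $\xi=[\tilde\bc]$ and $\eps'=(-1)^{|\bd|}$. Then $S_{\eps,0}(\bc\bd)=S_{\eps,0}(\bc)+K(\bc)^{-k}S_{\eps',\xi}(\bd)$. In terms of the convergents of $\bd$, the $j$-th term of $S_{\eps',\xi}(\bd)$ is
$$v_{j-1}^{-k}\Big(1+\xi\frac{p_{j-1}}{v_{j-1}}\Big)^{-k}\psi_{\eps'_j}(d_j+\xi_{j-1}).$$
Replacing $\xi_{j-1}$ by its value at $\xi=0$ costs $O(v_{j-1}^{-2\alpha})$, by~\eqref{eq:xi} and Lemma~\ref{le:psi}. Replacing $p_{j-1}/v_{j-1}$ by $[\bd]$ costs $O(d_j/(v_{j-1}v_j))=O(v_{j-1}^{-2})$. Hence
$$S_{\eps',\xi}(\bd)=(1+\xi[\bd])^{-k}S_{\eps',0}(\bd)+O(1).$$
The lemma follows from~\eqref{eq:K} and~\eqref{eq:back}.
\end{proof}

\subsection{A Markov chain}

Let $\Omega$ be the unit circle. Given an initial state $(\eps_0,\xi_0,\omega_0)\in\{\pm1\}\times[0,1]\times\Omega$, draw letters $c_1,c_2,\dots$ successively, with $c_j=b$ having conditional probability $\rho_b(\xi_{j-1})$. Set
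$$\eps_j=-\eps_{j-1},\quad\xi_j=\frac1{c_j+\xi_{j-1}},\quad\omega_j=\omega_{j-1}\xi_j^k,\quad S_n=\sum_{j=1}^n\omega_{j-1}\psi_{\eps_j}(c_j+\xi_{j-1}).$$
Thus $S_n=\omega_0S_{\eps_0,\xi_0}(c_1,\dots,c_n)$. If $\xi_0=0$, the letters are distributed as the partial quotients of a uniform number. Let $\gm$ be the product of the Gauss measure $\mathrm d\xi/((1+\xi)\log2)$ and the uniform probability on $\Omega$. For real $t$, let
$$\cP_tg(\xi)=\sum_{b\geq1}\rho_b(\xi)(b+\xi)^{-it}g\Big(\frac1{b+\xi}\Big).$$

\begin{lemma}\label{le:mix}
For $t\neq0$, the operator $\cP_t$ has spectral radius less than $1$ on $\CC^\alpha[0,1]$. Moreover $\E\,G(\xi_n,\omega_n)\to\int G\df\gm$, uniformly in the initial state and for $G$ in any bounded equicontinuous family.
\end{lemma}

\begin{proof}
We have $\cP_t^ng(\xi)=\sum_{|\bc|=n}A_\bc(\xi)g(\xi_n)$ with $\sum_\bc|A_\bc|=1$. By~\eqref{eq:xi}, the logarithmic derivatives of the $A_\bc$ are $O_t(1)$. So
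$$\|\cP_t^ng\|_{\CC^\alpha}\ll_t2^{-\alpha n}\|g\|_{\CC^\alpha}+\|g\|_\infty.$$
Hence the spectral radius is at most $1$, and by Hennion's theorem~\cite{He} the essential spectral radius is at most $2^{-\alpha}$. Suppose that $\cP_tg=\lambda g$ with $|\lambda|=1$ and $g\neq0$. At a point $\xi$ where $|g|$ is maximal, equality in the triangle inequality gives $g(1/(b+\xi))=\lambda g(\xi)(b+\xi)^{it}$ for all $b$. As $b\to\infty$ the left side converges, and for $t\neq0$ the right side does not. This proves the first claim.

For the second, by uniform approximation it suffices to take $G=g(\xi)\omega^m$ with $g$ smooth. The expectation is then $\omega_0^m\cP_{m\tau}^ng(\xi_0)$. For $m\neq0$ it tends to $0$, and the case $m=0$ is the Gauss--Kuzmin--L\'evy theorem~\cite[Chapter~2]{IK}.
\end{proof}

The next proof uses martingale approximation~\cite{GL} and conditional characteristic functions~\cite{Ja}.

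\begin{proposition}\label{pr:chain}
There is $\Lambda\geq0$ such that, for every initial state, $S_n/n^{1/\gamma}$ converges to the law $\mu_0$ with characteristic function $\exp(-\Lambda|z|^\gamma)$. Uniformly in the initial state, $n\geq1$ and $\lambda>0$,
\begin{equation}\label{eq:max}
\P\Big(\max_{j\leq n}|S_j|>\lambda n^{1/\gamma}\Big)\ll\lambda^{-p}.
\end{equation}
If $\kappa\neq0$, then $\Lambda=|\kappa_1|/\log2$. If $\kappa=\Lambda=0$, then $h$ is a coboundary.
\end{proposition}

\begin{proof}
We shall write $S_n=\sum_{j\leq n}\Delta_j+O(1)$, with $\Delta_j=\omega_{j-1}D_{\eps_j}(\xi_{j-1},c_j)$. For fixed $z$ we shall show that, uniformly,
\begin{equation}\label{eq:cond}
\sum_b\rho_b(\xi)\exp\Big(\frac{i\Re(\bar z\omega D_\eps(\xi,b))}{n^{1/\gamma}}\Big)=1-\frac{G_{n,\eps}(\xi,\omega)+o(1)}n,
\end{equation}
where the $G_{n,\eps}$ are bounded and equicontinuous, and $\frac12\sum_\eps\int G_{n,\eps}\df\gm=\Lambda|z|^\gamma$.

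\smallskip
\emph{The case $\kappa=0$.} By Lemma~\ref{le:psi}, $e_\eps(\xi)=\sum_b\rho_b(\xi)\psi_\eps(b+\xi)$ lies in $\CC^\alpha[0,1]$. Since $1-\cP_\tau^2$ is invertible, there are $g_{\pm1}\in\CC^\alpha[0,1]$ with $g_{-\eps}=\cP_\tau g_\eps-e_\eps$ for both signs. Put
$$D_\eps(\xi,b)=\psi_\eps(b+\xi)-(b+\xi)^{-k}g_\eps\Big(\frac1{b+\xi}\Big)+g_{-\eps}(\xi).$$
The added terms telescope in $\sum_j\Delta_j$, and the $\Delta_j$ are martingale differences. Since $D_\eps\ll b^{1-\alpha}$, their conditional $p$-th moments are bounded. The inequalities of Burkholder and Doob give~\eqref{eq:max}. Taylor's formula gives~\eqref{eq:cond}, with
$$G_{n,\eps}=\frac12\sum_b\rho_b(\xi)\big(\Re(\bar z\omega D_\eps(\xi,b))\big)^2,\qquad\Lambda=\frac18\sum_\eps\int\sum_b\rho_b(\xi)|D_\eps(\xi,b)|^2\df\gm.$$
If $\Lambda=0$, then $D_{\pm1}$ vanish identically by continuity, and this is~\eqref{eq:cob}.

\smallskip
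\emph{The case $\kappa\neq0$.} Take $D_\eps(\xi,b)=\psi_\eps(b+\xi)$. By Lemma~\ref{le:psi},
$$\rho_b(\xi)\psi_\eps(b+\xi)=-\eps\kappa_1(1+\xi)b^{-1-i\tau}+O(b^{-1-\alpha}),$$
with an error term continuous in $\xi$. Hence the truncated means $e_{\eps,B}(\xi)=\sum_{b\leq B}\rho_b(\xi)\psi_\eps(b+\xi)$ form a bounded equicontinuous family.

To prove~\eqref{eq:max}, we may assume that $\lambda$ is large. With probability $1-O(1/\lambda)$, the first $n$ letters are at most $\lambda n$. The variables $\Delta_j\mathbf 1_{c_j\leq\lambda n}$ have conditional means $O(1)$ and conditional variances $O(\lambda n)$. So Kolmogorov's inequality for martingales gives~\eqref{eq:max}.

Next let $t_b=\Re(\bar z\omega\psi_\eps(b+\xi))/n$ and $w=-\eps\kappa_1\bar z\omega n^{-k}$. Then
$$n\sum_b\rho_b(\xi)(1-\e^{it_b})=-i\Re(\bar z\omega e_{\eps,n}(\xi))+n\sum_b\rho_b(\xi)(1-\e^{it_b}+it_b\mathbf 1_{b\leq n}).$$
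The ranges $b\leq\eta n$ and $b\geq n/\eta$ contribute $O(\eta)$ to the last term. Between them, $t_b=\Re(w(b/n)^{1-k})+O_\eta(n^{-\alpha})$, and we have a Riemann sum. So the last term is $(1+\xi)Q(w)+o(1)$, where
$$Q(w)=\int_0^\infty\Big(1-\e^{i\Re(ws^{1-k})}+i\Re(ws^{1-k})\mathbf 1_{s\leq1}\Big)\frac{\mathrm ds}{s^2}$$
is continuous. We take $G_{n,\eps}=-i\Re(\bar z\omega e_{\eps,n}(\xi))+(1+\xi)Q(w)$. On averaging over $\omega$ the linear terms disappear, and $Q(w)$ has mean
$$\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^\infty\big(1-\cos(|w|s\cos\theta)\big)\frac{\mathrm ds}{s^2}\df\theta=|w|=|\kappa_1z|.$$
As $\int(1+\xi)\df\gm=1/\log2$, we obtain~\eqref{eq:cond} with the stated $\Lambda$.

\smallskip
\emph{Conclusion.} Let $\Pi_n$ be the product over $j\leq n$ of the left side of~\eqref{eq:cond} at $(\eps_j,\xi_{j-1},\omega_{j-1})$. For large $n$ we have $1\ll|\Pi_n|\leq1$, and successive conditioning gives
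$$\E\Big[\Pi_n^{-1}\exp\Big(in^{-1/\gamma}\Re\Big(\bar z\sum_{j\leq n}\Delta_j\Big)\Big)\Big]=1.$$
By Lemma~\ref{le:mix}, the conditional mean of $G_{n,\eps_j}(\xi_{j-1},\omega_{j-1})-\int G_{n,\eps_j}\df\gm$, given the first $i$ letters, tends to $0$ uniformly as $j-i\to\infty$. So the average of these variables over $j\leq n$ tends to $0$ in $L^2$. Therefore $\Pi_n\to\exp(-\Lambda|z|^\gamma)$ in probability, and the last display gives the convergence of the characteristic functions.
\end{proof}

For irrational $x$, put $X_n(x)=S_{-1,0}(b_1,\dots,b_n)$ and $Y_n(x)=f(p_n/v_n)$.

\begin{lemma}\label{le:XY}
Let $x$ be uniform on $[0,1]$, and let $U$ stand for $X$ or $Y$. Then $U_n/n^{1/\gamma}$ converges in law to $\mu_0$. Uniformly in $n\geq0$, $m\geq1$ and $\lambda>0$,
\begin{equation}\label{eq:max2}
\P\Big(\max_{0\leq j\leq m}|U_{n+j}-U_n|>\lambda m^{1/\gamma}\Big)\ll\lambda^{-p}.
\end{equation}
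\end{lemma}

\begin{proof}
For $X$, this follows from Proposition~\ref{pr:chain} and the Markov property.

For $Y$ we reverse time. By the formula for the length of a cylinder, the law of $\bc=(b_n,\dots,b_1)$ has density
$$\frac{1+\xi_n}{1+[\bc]}\in[\tfrac12,2]$$
with respect to the law of the first $n$ letters of the chain started at $((-1)^n,0,1)$. By Lemma~\ref{le:concat}, $|Y_n-Y_{n-j}|\leq|S_j|+O(1)$ for $j\leq n$. Using this with $n+m$ in place of $n$, we deduce~\eqref{eq:max2} from~\eqref{eq:max}.

We claim that, for this chain, the triple $([\bc],\,S_n/n^{1/\gamma},\,(\xi_n,\omega_n))$ converges in law to $\nu\otimes\mu_0\otimes\gm$. Fix $m$. Replace the first entry by $[0;c_1,\dots,c_m]$, with error $O(2^{-m})$. Replace the second by $(S_{n-m}-S_m)/n^{1/\gamma}$, with an error tending to $0$ in probability. Now take a product of three bounded Lipschitz test functions. Conditioning on the first $n-m$ letters, Lemma~\ref{le:mix} replaces the third factor by its integral, up to an error which tends to $0$ as $m\to\infty$. Conditioning on the first $m$ letters, Proposition~\ref{pr:chain} does the same for the second factor as $n\to\infty$. Letting $m\to\infty$ proves the claim.

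By~\eqref{eq:back}, $Y_n=\overline{\omega_n}S_n+O(1)$. The density above is a bounded continuous function of the first and third entries, and $\mu_0$ is invariant under rotations. So $Y_n/n^{1/\gamma}$ converges to $\mu_0$.
\end{proof}

\subsection{Decorrelation of $a$ and $\bar a$}

We use the counting theorem of Zhang~\cite[Section~3]{Zh}. Let $N=\lfloor q^\vartheta\rfloor$ with $\vartheta>0$ small and fixed, and let $A,B\subset\Z/q\Z$ each be a union of disjoint intervals of length $N$. Then, for an absolute constant $\eta_0>0$ and every $\delta>0$,
\begin{multline}\label{eq:zhang}
\#\{(a,b,j)\in A\times B\times\{1,\dots,N\}:(a+2j)(b+2j)\equiv1\bmod q\}\\
=\frac{\varphi(q)}{q^2}|A||B|N+O\big(q^\delta\sqrt{|A||B|}\,N^{1-\eta_0}\big).
\end{multline}

\begin{lemma}\label{le:indep}
Fix $\eta>0$. Uniformly for sets $A,B\subset\Z/q\Z$ which are unions of $O(q^{1-\eta})$ intervals,
$$\P(a\in A,\ \bar a\in B)=|A||B|/q^2+o(1).$$
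\end{lemma}

\begin{proof}
Take $\vartheta\leq\eta/2$. By shortening each interval, we make $A$ and $B$ unions of disjoint intervals of length $N$; this removes $O(q^{1-\eta/2})$ elements. A translation by $2j\leq2N$ also changes each set by $O(q^{1-\eta/2})$ elements. So the left side of~\eqref{eq:zhang} is $N(\#\{a\in A:(a,q)=1,\ \bar a\in B\}+O(q^{1-\eta/2}))$. Divide by $N\varphi(q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:imag}}

It suffices to find the limit law of $f(\bar a/q)$. On the event of Lemma~\ref{le:split}, apply Lemma~\ref{le:concat} with $\bc=\bw(x)\mm$ and $\tilde\bd=\bw(x')$. The word $\mm$ has $O(\log Z)$ letters, and each contributes $O(Z^4)$ by Lemma~\ref{le:psi}. So with probability $1-o(1)$,
\begin{equation}\label{eq:two}
f(\bar a/q)=q^kX_{n(x)}(x)+Y_{n(x')}(x')+O(Z^5).
\end{equation}

Fix a small $\eta>0$ and put $n_0=\lfloor(1-\eta)\ell\log q\rfloor$. By~\eqref{eq:levy}, with probability $1-o(1)$ both $n(x)$ and $n(x')$ lie between $n_0$ and $n_0+2\eta\ell\log q$. We replace them by $n_0$ in~\eqref{eq:two}. By~\eqref{eq:max2}, the resulting error exceeds $\lambda(\log q)^{1/\gamma}$ with probability
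\begin{equation}\label{eq:err}
O\big((\eta^{1/\gamma}/\lambda)^p\big)+o(1).
\end{equation}

Again by~\eqref{eq:levy}, the cylinders $J(\bc)$ with $|\bc|=n_0$ and $K(\bc)^2\leq q^{1-\eta/2}$ have total measure $1-o(1)$. There are at most $2q^{1-\eta/2}$ of them. With probability $1-o(1)$, the numbers $x$ and $x'$ share their first $n_0$ partial quotients with $a/q$ and $\bar a/q$ respectively. Lemma~\ref{le:indep} therefore gives, uniformly for $\mathcal A,\mathcal B\subset\C$,
$$\P\big(X_{n_0}(x)\in\mathcal A,\ Y_{n_0}(x')\in\mathcal B\big)=\nu(X_{n_0}\in\mathcal A)\,\nu(Y_{n_0}\in\mathcal B)+o(1).$$
By Lemma~\ref{le:XY} and the rotation invariance of $\mu_0$, the variable $(q^kX_{n_0}(x)+Y_{n_0}(x'))/n_0^{1/\gamma}$ converges in law to $\mu_0*\mu_0$. Letting $\eta\to0$ and using~\eqref{eq:err}, we conclude that $f(a/q)/(\log q)^{1/\gamma}$ has the limit law with characteristic function
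$$\exp(-2\ell\Lambda|z|^\gamma).$$
If $\kappa\neq0$, then $2\ell\Lambda=12|\kappa_1|/\pi^2$, and this is the law~\eqref{eq:cauchy}. If $\kappa=0$, it is the Gaussian law with
\begin{equation}\label{eq:s}
s^2=8\ell\Lambda.
\end{equation}
If $s=0$, then $h$ is a coboundary, and $f$ is trivial by Lemma~\ref{le:cob}.\qed

\section{The main theorem and its optimality}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $f(x+1)-f(x)=u_1(x)+u_2(x)$, with $u_1,u_2\in\CC^r(\R)$ supported in $[0,\infty)$ and $(-\infty,1]$ respectively. Put
$$g_0(x)=\sum_{n\geq1}u_1(x-n)-\sum_{n\geq0}u_2(x+n).$$
Then $g_0\in\CC^r(\R)$, and $f_0=f-g_0$ is $1$-periodic, with a period function in $\CC^r(\R\setminus\{0\})$. The form $f_0$ is $\CC^r$-trivial if and only if $f$ is.

If $\sigma=0$, the contribution of $g_0$ vanishes after normalization. Theorem~\ref{th:imag}(1) and its proof show that $\mu$ has a density unless the period function of $f_0$ is a coboundary. In that case $f_0$ is $\CC^r$-trivial by Lemma~\ref{le:cob}.

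If $\sigma\neq0$, Theorem~\ref{th:exist} shows that $\mu$ exists. It is the image of $\nu$ under $f_0^*$ if $\sigma>0$, and under $f_0^*+g_0$ if $\sigma<0$. If $\mu$ charges a line $\{\phi=c\}$, then Theorem~\ref{th:rigid} applies to $f_0$, with $u=c$ or $u=c-\phi\circ g_0$ respectively. For $k\notin\R$, it follows that $f_0$ is $\CC^r$-trivial. If $k\in\R$ and $\mu$ has an atom, we reach the same conclusion by taking both $\phi=\Re$ and $\phi=\Im$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
Let $M(x)=x/(1-x)$ on $[0,\frac12)$ and $M(x)=2-1/x$ on $[\frac12,1]$, so that $M'\geq1$. The operator $\cT G=(M')^{k/2}\,G\circ M$ acts on $\CC_c^\infty(0,1)$, whose elements we extend periodically. The period function of such a $G$ is smooth on $\R\setminus\{0\}$, and it equals $G-\cT G$ on $\frac12\leq|x|\leq1$.

Fix $\chi_0\in\CC_c^\infty(\R)$ with $\|\chi_0^{(r)}\|_\infty=1$. For $m\geq1$, choose a transcendental $x_m\in(0,1)$ so small that $(1+mx_m)^{2r+\sigma}>\frac12$. For small $\delta>0$, put
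$$\chi(x)=\delta^r\chi_0\Big(\frac{x-x_m}\delta\Big),\qquad G_m=\sum_{j=0}^{2m}\min(j,2m-j)\,\cT^j\chi.$$
Then $G_m-\cT G_m=\sum_{j=1}^{2m}\pm\cT^j\chi$.

As $\delta\to0$, the supports of the $\cT^j\chi$ shrink to the finite sets $M^{-j}(x_m)$. These are pairwise disjoint and consist of irrationals. The derivatives of $\cT^j\chi$ of order less than $r$ tend to $0$. The maximum of $|(\cT^j\chi)^{(r)}|$ near $y\in M^{-j}(x_m)$ tends to $((M^j)'(y))^{r+\sigma/2}\leq1$. For $j=m$ and $y=x_m/(1+mx_m)$, this limit exceeds $\frac12$. So for $\delta$ small,
$$\|G_m\|_{\CC^r}\geq m/2,\qquad\|G_m-\cT G_m\|_{\CC^r}\leq2.$$
The fractions $a/q$ equidistribute as $q\to\infty$. By taking $\delta$ smaller, we can thus ensure that the support of $G_m$ contains at most $2^{-m-1}\varphi(q)$ of them for every $q$, and none for $q\leq m$.

For $t\in\ell^1$, put $f_t=\sum_mt_mG_m$. This is a finite sum at each rational, and it vanishes at no fewer than half of the $a/q$. By Lemma~\ref{le:three} and the identity $h(x)=-|x|^{-k}h(-1/x)$, the period functions of the $G_m$ are bounded in $\CC^r$ on each compact subset of $\R\setminus\{0\}$. So the period function of $f_t$ is of class $\CC^r$.

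Suppose that every $f_t$ is $\CC^r$-trivial, say $f_t=g_t+c_t\den^k$. The decomposition is unique, because $\den^k$ has no continuous extension to $[0,1]$. The linear map $t\mapsto(g_t,c_t)\in\CC^r[0,1]\times\C$ has closed graph, because $t\mapsto f_t(x)$ is continuous for each rational $x$. It is therefore bounded, which contradicts $\|G_m\|_{\CC^r}\geq m/2$.
\end{proof}

\section{Arithmetic applications}

\subsection{Additive twists}

\begin{proof}[Proof of Corollary~\ref{co:L}]
For $x\in\Q$ we have
$$f(x):=L(x,\tfrac12+it)=\int_0^\infty\Phi(x+iy)\,y^{it}\frac{\mathrm dy}y.$$
In the holomorphic case, $\Phi$ is a multiple of $y^{m/2}g$. In the Maass case, it is a linear combination of $g$ and $y\partial_xg=y\partial_zg+y\partial_{\bar z}g$. Indeed, up to non-zero gamma factors, the Mellin transforms of these two functions are $\sum_{n\neq0}\lambda(n)\e(nx)|n|^{-s}$ and the same series twisted by $\sgn(n)$.

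In both cases $\Phi$ is a finite sum of cusp forms with multipliers $((cz+d)/|cz+d|)^w$, for even integers $w$. Hence $y^j\nabla^j\Phi$ is bounded and decays exponentially as $y\to\infty$, for each $j$. Moreover,
\begin{equation}\label{eq:cusp}
\Phi(z)\ll|cz+d|^2/y\qquad\text{for all coprime }c,d.
\end{equation}

With $k=-2it$, the period function of $f$ is
$$h(x)=\int_0^\infty D(x,y)\,y^{it}\frac{\mathrm dy}y,\qquad D(x,y)=\Phi(x+iy)-\Phi\Big({-\frac1x}+\frac{iy}{x^2}\Big).$$
Let $x$ lie in a compact subset of $\R\setminus\{0\}$, and let $z=x+iy$ with $y\leq1$. Then $-1/z=-1/x+iy/x^2+O(y^2)$ and $(z/|z|)^w=1+O(y)$, and both estimates may be differentiated in $x$. The automorphy under $z\mapsto-1/z$ gives $D\ll y$ and $\partial_xD\ll1$. For $y\geq1$, both decay exponentially. Hence
$$|h(x)-h(x')|\ll|x-x'|+\int_0^1\min(y,|x-x'|)\frac{\mathrm dy}y,$$
and $h$ is locally H\"older continuous of every exponent less than $1$. Since $f$ is periodic, Theorem~\ref{th:imag}(1) applies.

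It remains to show that $s^2=2R$ in~\eqref{eq:s}. Let $I_Q(x)=\int_{1/Q}^\infty\Phi(x+iy)y^{it-1}\df y$. For irrational $x$, let $p_n/v_n$ be the last convergent with $v_n\leq\sqrt Q$, so that $|v_nx-p_n|\leq Q^{-1/2}$. By~\eqref{eq:cusp} and the bound for $\nabla\Phi$,
$$\Phi(x+iy)\ll\frac1{Qy}+v_n^2y,\qquad\Phi\Big(\frac{p_n}{v_n}+iy\Big)\ll v_n^2y,\qquad\Phi(x+iy)-\Phi\Big(\frac{p_n}{v_n}+iy\Big)\ll\frac1{v_n^2y}.$$
We use the first two bounds for $y\leq v_n^{-2}$ and the third for $y\geq v_n^{-2}$. This gives $I_Q(x)=Y_n(x)+O(1)$.

Here $n\ll\log Q$ for all $x$, and $n\sim\ell\log Q$ almost everywhere. By Lemma~\ref{le:XY}, $I_Q/\sqrt{\log Q}$ converges to the law with characteristic function $\exp(-\ell\Lambda|z|^2)$. Its square modulus is uniformly integrable, by~\eqref{eq:max2} with $p>2$. Therefore
$$\frac1{\log Q}\int_0^1|I_Q(x)|^2\df x\to4\ell\Lambda=\frac{s^2}2.$$
On the other hand, $I_Q(x)=\sum_{j\neq0}\lambda(j)|j|^{-1/2}W_{\sgn j}(|j|/Q)\e(jx)$, where $W_\pm$ are continuous on $[0,\infty)$ and decay exponentially, with $W_+(0)=1$ and $W_-(0)=0$. (The terms $j<0$ are absent in the holomorphic case.) By Parseval's identity and partial summation, the limit is $R$.
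\end{proof}

\subsection{Cotangent sums}

\begin{proof}[Proof of Corollary~\ref{co:cot}]
Following~\cite[Section~4.3]{BD}, put
$$f(x)=c_{k-1}(x)+\frac{(k-1)\zeta(2-k)}\pi\den(x)^k\varrho(x).$$
Here $\varrho(a/q)=\bar a/q$ for $q>1$, while $\varrho$ equals $1$ at positive integers and $0$ at the other integers. It is shown there, from~\cite[Theorem~4]{BC}, that the period function of $f$ in weight $k$ is real-analytic on $\R\setminus\{0\}$. The function $f$ satisfies~\eqref{eq:p}, and $\kappa=(k-1)\zeta(2-k)/\pi\neq0$. Since $f-c_{k-1}$ is bounded when $\sigma=0$, the result follows from Theorem~\ref{th:imag}(2).
\end{proof}

\end{document}
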